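\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\d{\partial}

\begin{document}

\title{Invariance of the knot and braid DGAs by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ng's theorem that the knot DGA of a braid
depends, up to stable tame isomorphism over $\Z$, only on the closure
of the braid. We attach a DGA to any substitution of a certain kind,
invertible or not, and show that a redundant variable can be
eliminated. All three Markov moves follow from this one fact. The
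method also applies to the braid DGA and to the alternate knot DGA.
\end{abstract}

\maketitle

%*********************************************************************
\section{Introduction}

Knot contact homology was introduced in combinatorial form by Ng
\cite{Ng1}, who associated to a braid two differential graded algebras
(DGAs) over $\Z$. His main results say that, up to stable tame
isomorphism, the braid DGA depends only on the conjugacy class of the
braid, and the knot DGA only on its closure. The second result is much
the harder, and the purpose of this paper is to give it a simple proof.

The argument in \cite{Ng1} first develops a calculus for two matrices
$\Phi^L,\Phi^R$ and an auxiliary ``modified'' DGA. It then exhibits a
separate change of generators for each of conjugation, positive
stabilization and negative stabilization. The last two involve some
twenty formulas apiece, and their verification is left to the reader.
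The framed and transverse refinements \cite{Ng2,Ng3} are treated on the
same plan. Two other approaches are known. Ekholm, Etnyre, Ng and
Sullivan \cite{EENS} identify the knot DGA with a Legendrian contact
homology, so that invariance follows from the analysis of holomorphic
disks. Berest, Eshmatov and Yeung \cite{BEY} recover it from a homotopy
colimit of DG categories. This explains Markov invariance conceptually,
but it gives invariance up to quasi-equivalence and does not produce a
stable tame isomorphism.

Our proof imitates the removal of a redundant generator from a group
presentation. Each strand of a braid carries a variable $\rho_i$, and
the braid acts by a substitution $f$ in these variables. We define a
DGA $\K(f)$, to be thought of as encoding the equations
$\rho_i=f(\rho_i)$, for every substitution $f$, whether or not it is
invertible. The main step, Proposition~\ref{elim}, says that if
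$f(\rho_0)$ does not involve $\rho_0$, then $\rho_0$ may be replaced by
$f(\rho_0)$ throughout without changing the stable tame isomorphism
class. Its proof consists of inspecting five differentials. Each
stabilization of a braid is undone by one such elimination. For
conjugation, we double the variables and eliminate either half. The
tame isomorphisms never have to be written down, and we use no results
from \cite{Ng1}.

Several ingredients are borrowed. The closest earlier work is
\cite{BEY}: the factorization \eqref{factor} of Ng's generators and the
differential \eqref{diff} are, up to conventions, a one-object version
of the knot DG category constructed there, whose braid action comes
from Gelfand, MacPherson and Vilonen \cite{GMV}. Lemma~\ref{cancel} is
a form of Chekanov's cancellation argument \cite[Section~8.4]{Che};
compare \cite[Theorem~2.1]{RS}. Handling Markov moves by Tietze moves
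is classical for groups (see \cite{Wad}), and the doubling trick is
familiar from mapping tori and from symbolic dynamics \cite{Wil}. What
we add is the elimination statement at the level of stable tame
isomorphism, and the observation that it suffices for every move.

Section~\ref{sec:defs} recalls Ng's definitions and theorems.
Section~\ref{sec:anc} constructs $\K(f)$ and proves the elimination
statement, from which Section~\ref{sec:proofs} deduces the theorems.
Section~\ref{sec:alt}, which is not needed for the main results,
adapts the proof to the alternate knot DGA.

%*********************************************************************
\section{Definitions and main results}
\label{sec:defs}

\subsection{Differential graded algebras}

By a \textit{DGA} we mean a free noncommutative unital $\Z$-algebra on
a specified finite set of generators of nonnegative degree, together
with a linear map $\d$ of degree $-1$ such that $\d^2=0$ and
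$\d(xy)=(\d x)y+(-1)^{\deg x}x\,\d y$.

An \textit{elementary change} replaces one generator $y$ by $\pm y+w$,
where $w$ has the degree of $y$ and involves only the other generators.
An isomorphism of DGAs is \textit{tame} if it takes generators to
generators after finitely many elementary changes. To
\textit{stabilize} a DGA is to adjoin finitely many pairs of generators
$x,y$ with $\d x=y$ and $\d y=0$. Two DGAs are \textit{stable tame
isomorphic} \cite{Che}, written $\A\sim\A'$, if they have tamely
isomorphic stabilizations. A tame isomorphism extends over any
stabilization, so $\sim$ is an equivalence relation.

\subsection{The invariants}

The following definitions are those of \cite[Section~2.2]{Ng1}. Let
$\A_n$ be the free algebra on generators $a_{ij}$ of degree $0$, for
$1\le i\ne j\le n$. The braid group $B_n$ acts on $\A_n$ by
automorphisms $\phi_\beta$, with
$\phi_{\beta\gamma}=\phi_\beta\phi_\gamma$. For $i\ne k,k+1$, the
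automorphism $\phi_{\sigma_k}$ sends
\begin{equation}\label{phi}
\begin{aligned}
a_{ki}&\mapsto -a_{k+1,i}-a_{k+1,k}a_{ki}, &\quad
a_{k+1,i}&\mapsto a_{ki}, &\quad a_{k,k+1}&\mapsto a_{k+1,k},\\
a_{ik}&\mapsto -a_{i,k+1}-a_{ik}a_{k,k+1}, &
a_{i,k+1}&\mapsto a_{ik}, & a_{k+1,k}&\mapsto a_{k,k+1},
\end{aligned}
\end{equation}
and it fixes the remaining generators. Regarding $\beta\in B_n$ as an
element of $B_{n+1}$, one defines $n\times n$ matrices
$\Phi^L_\beta,\Phi^R_\beta$ over $\A_n$ by
\[
\phi_\beta(a_{i,n+1})=\sum_{j=1}^n(\Phi^L_\beta)_{ij}\,a_{j,n+1},
\qquad
\phi_\beta(a_{n+1,j})=\sum_{i=1}^n a_{n+1,i}\,(\Phi^R_\beta)_{ij}.
\]

\begin{definition}
The \textit{braid DGA} of $\beta\in B_n$ is obtained from $\A_n$ by
adjoining generators $b_{ij}$ of degree $1$, for $i\ne j$, with
$\d b_{ij}=a_{ij}-\phi_\beta(a_{ij})$.
\end{definition}

\begin{theorem}[{\cite[Theorem~2.7]{Ng1}}]\label{braidthm}
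Conjugate braids have stable tame isomorphic braid DGAs.
\end{theorem}

\begin{definition}
The \textit{knot DGA} of $\beta\in B_n$ is obtained from $\A_n$ by
adjoining generators $b_{ij},c_{ij}$ of degree $1$ and $d_{ij},e_i$ of
degree $2$, for $1\le i,j\le n$. Put $a_{ii}=-2$, and form the matrices
$A=(a_{ij})$, $B=(b_{ij})$, $C=(c_{ij})$, $D=(d_{ij})$. With
$L=\Phi^L_\beta$ and $R=\Phi^R_\beta$, the differential is
\begin{equation}\label{knotdiff}
\begin{aligned}
\d B&=(1-L)A, &\qquad \d D&=B(1-R)-(1-L)C,\\
\d C&=A(1-R), & \d e_i&=(B+LC)_{ii}.
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem~2.10]{Ng1}}]\label{knotthm}
Braids whose closures are isotopic oriented knots or links have stable
tame isomorphic knot DGAs.
\end{theorem}

The definitions presuppose that $\phi$ respects the braid relations,
that $\Phi^L_\beta$ and $\Phi^R_\beta$ exist, and that $\d^2=0$. All
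three facts will be recovered in the next section.

%*********************************************************************
\section{Ancillary results}
\label{sec:anc}

\subsection{Cancellation}

Every stable tame isomorphism in this paper comes from the following
general lemma.

\begin{lemma}\label{cancel}
Let $\A$ be a DGA with generators $s_1,\dots,s_r$, $x_1,\dots,x_m$,
$y_1,\dots,y_m$, and let $\A'$ be a DGA with generators
$s_1',\dots,s_r'$. Suppose that
\begin{enumerate}
\item[(a)] $\d x_k=\pm y_k+w_k$, where $w_k$ involves none of
$y_k,\dots,y_m$;
\item[(b)] there is a DGA map $p\colon\A\to\A'$ with $p(s_i)=s_i'$ and
$p(x_k)=0$ for all $i,k$.
\end{enumerate}
Then $\A\sim\A'$.
\end{lemma}

\begin{proof}
Replace $y_k$ by $\d x_k$ for $k=m,\dots,1$ in turn. By (a) these are
elementary changes, so we may assume that $\d x_k=y_k$. Then
$\d y_k=0$ and $p(y_k)=0$, and the span $E$ of all the $x_k$ and $y_k$
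is a contractible complex.

Order the $s_i$ by nondecreasing degree. We change them one at a time,
keeping $p(s_i)=s_i'$, to achieve
$\d s_i\in\Z\langle s_1,\dots,s_{i-1}\rangle$. Suppose that this has
been done for all indices less than $i$. Then
$\B=\Z\langle s_1,\dots,s_{i-1}\rangle$ is closed under $\d$, and so is
the subalgebra $\C$ generated by $\B$ and $E$. As a complex,
$\C=\B\oplus\I$, where $\I$ is spanned by the words containing some
$x_k$ or $y_k$. Splitting each word at the first such letter identifies
$\I$ with the complex $\B\otimes E\otimes\C$, so $\I$ is contractible.

For degree reasons, the cycle $\d s_i$ lies in $\C$. Its component in
$\I$ is a cycle, and hence equals $\d w$ for some $w\in\I$ of the same
degree as $s_i$. Replace $s_i$ by $s_i-w$. This is an elementary
change, it puts $\d s_i$ in $\B$, and it preserves $p(s_i)$ because
$p(\I)=0$.

At the end of this process, $\A$ is a stabilization of the sub-DGA
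$\Z\langle s_1,\dots,s_r\rangle$, which $p$ identifies with $\A'$,
generator by generator.
\end{proof}

\subsection{The DGA of a substitution}
\label{ssec:subst}

For a finite set $N$, let $\G_N$ be the graded ring generated by
$u_i,v_i$ in degree $0$, $b_i,c_i$ in degree $1$, and $e_i$ in degree
$2$, for $i\in N$, subject only to the relations $u_iv_i=-2$. Two
subwords of the form $u_iv_i$ can never overlap, so the words with no
such subword are a basis of $\G_N$. (This is the case of the diamond
lemma \cite{Ber} in which there are no ambiguities.) Set
\begin{equation}\label{factor}
a_{ij}=u_iv_j,\qquad b_{ij}=b_iv_j,\qquad c_{ij}=u_ic_j,\qquad
d_{ij}=-b_ic_j,
\end{equation}
so that $a_{ii}=-2$. Distinct monomials in the $a_{ij}$ ($i\ne j$),
$b_{ij}$, $c_{ij}$, $d_{ij}$, $e_i$ are, up to sign, distinct basis
words. These elements therefore freely generate a subalgebra
$\K_N\subset\G_N$. Write $\A_N\subset\F_N$ for the degree $0$ parts of
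$\K_N\subset\G_N$. When $N=\{1,\dots,n\}$ we use the subscript $n$,
which agrees with the earlier meaning of $\A_n$.

\begin{definition}\label{rootdef}
A \textit{root} of $\F_N$ is a pair $(u,v)$ with
\[
u\in\sum_{i\in N}\A_N\,u_i,\qquad v\in\sum_{i\in N}v_i\,\A_N,
\qquad uv=-2.
\]
In particular, $\rho_i=(u_i,v_i)$ is a root. A \textit{substitution} is
a ring homomorphism $f\colon\F_N\to\F_M$ such that each
$f(\rho_i)=(f(u_i),f(v_i))$ is a root.
\end{definition}

The roots $f(\rho_i)$ may be prescribed arbitrarily, and they determine
$f$. If $(u,v)$ and $(u',v')$ are roots of $\F_M$, then $uv'\in\A_M$.
Hence a substitution maps $\A_N$ into $\A_M$ and roots to roots, and a
composite of substitutions is a substitution.

A substitution $f\colon\F_N\to\F_N$ defines a derivation of $\G_N$,
vanishing on $\F_N$, by
\begin{equation}\label{diff}
\d b_i=u_i-f(u_i),\qquad \d c_i=v_i-f(v_i),\qquad
\d e_i=b_iv_i+f(u_i)c_i.
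\end{equation}
It squares to zero, since $\d^2e_i=u_iv_i-f(u_i)f(v_i)=0$. Write
$f(u_i)=\sum_jL_{ij}u_j$ and $f(v_j)=\sum_iv_iR_{ij}$, with $L$ and $R$
matrices over $\A_N$. The Leibniz rule, applied to \eqref{factor},
gives exactly the formulas \eqref{knotdiff}. For example,
\[
\d d_{ij}=b_i\,\d c_j-(\d b_i)c_j=\bigl(B(1-R)-(1-L)C\bigr)_{ij}.
\]
Thus $(\K_N,\d)$ is a DGA, which we denote by $\K(f)$.

\subsection{Braids as substitutions}
\label{ssec:braids}

For a root $\rho=(u,v)$, put $r_\rho=1+vu$. Since $uv=-2$, we have
$ur_\rho=-u$, $r_\rho v=-v$ and $r_\rho^2=1$. So if $\tau=(u',v')$ is
another root, then
\[
\tau*\rho=(-u'r_\rho,\,-r_\rho v')=\bigl(-u'-(u'v)u,\ -v'-v(uv')\bigr)
\]
is again a root. Substitutions respect $*$, and
\begin{equation}\label{quandle}
\rho*\rho=\rho,\qquad(\tau*\rho)*\rho=\tau,\qquad
(\tau*\rho)*\pi=(\tau*\pi)*(\rho*\pi),
\end{equation}
the last because $r_{\rho*\pi}=r_\pi r_\rho r_\pi$. In the language of
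\cite{Joy}, the roots form an involutory quandle.

Define substitutions of $\F_n$, fixing $\rho_i$ for $i\ne k,k+1$, by
\begin{equation}\label{psi}
\begin{aligned}
\psi_{\sigma_k}&\colon\quad\rho_k\mapsto\rho_{k+1}*\rho_k, &\quad
\rho_{k+1}&\mapsto\rho_k,\\
\psi_{\sigma_k^{-1}}&\colon\quad\rho_k\mapsto\rho_{k+1}, &
\rho_{k+1}&\mapsto\rho_k*\rho_{k+1}.
\end{aligned}
\end{equation}
They are mutually inverse by the second identity in \eqref{quandle}. By
the third, both $\psi_{\sigma_k}\psi_{\sigma_{k+1}}\psi_{\sigma_k}$ and
$\psi_{\sigma_{k+1}}\psi_{\sigma_k}\psi_{\sigma_{k+1}}$ send
$\rho_k,\rho_{k+1},\rho_{k+2}$ to
\[
(\rho_{k+2}*\rho_{k+1})*\rho_k,\qquad\rho_{k+1}*\rho_k,\qquad\rho_k,
\]
respectively. Also, $\psi_{\sigma_k}$ and $\psi_{\sigma_\ell}$ commute
for $|k-\ell|\ge2$. We thus have a substitution $\psi_\beta$ for every
$\beta\in B_n$, with $\psi_{\beta\gamma}=\psi_\beta\psi_\gamma$.

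\begin{lemma}\label{identify}
The knot DGA of $\beta$ is $\K(\psi_\beta)$.
\end{lemma}

\begin{proof}
Written out, $\psi_{\sigma_k}$ sends $u_{k+1}\mapsto u_k$,
$v_{k+1}\mapsto v_k$, and
\[
u_k\mapsto-u_{k+1}-a_{k+1,k}u_k,\qquad
v_k\mapsto-v_{k+1}-v_ka_{k,k+1}.
\]
Its effect on the products $a_{ij}=u_iv_j$ is therefore \eqref{phi};
for instance, $a_{k,k+1}\mapsto-a_{k+1,k}+2a_{k+1,k}=a_{k+1,k}$. Hence
$\phi_\beta$ is the restriction of $\psi_\beta$ to $\A_n$.

Let $L,R$ be the matrices of $\psi_\beta$, as in
Section~\ref{ssec:subst}. Regarded as an element of $B_{n+1}$, the
braid $\beta$ acts on $\F_n$ as before and fixes $\rho_{n+1}$. So
$\phi_\beta(a_{i,n+1})=\psi_\beta(u_i)v_{n+1}=\sum_jL_{ij}a_{j,n+1}$,
which says that $L=\Phi^L_\beta$. Likewise
$\phi_\beta(a_{n+1,j})=u_{n+1}\psi_\beta(v_j)$ gives $R=\Phi^R_\beta$.
\end{proof}

\subsection{Elimination}
\label{ssec:elim}

Let $N=M\sqcup\{0\}$, and let $f$ be a substitution of $\F_N$ such that
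$f(\rho_0)$ is a root of $\F_M$. Let $p\colon\F_N\to\F_M$ be the
substitution that sends $\rho_0$ to $f(\rho_0)$ and fixes $\rho_j$ for
$j\in M$. Define a substitution $f'$ of $\F_M$ by
$f'(\rho_j)=p(f(\rho_j))$. We say that $f'$ is obtained from $f$ by
\textit{eliminating} $\rho_0$.

\begin{proposition}[Elimination]\label{elim}
In this situation, $\K(f)\sim\K(f')$.
\end{proposition}

\begin{proof}
Write $f(\rho_0)=(u,v)$. We apply Lemma~\ref{cancel}, taking as the
$s$'s the generators with all indices in $M$. Each remaining generator
occurs exactly once as an $x$ or a $y$ in the following table, where
$j\in M$ and $i\in N$. The last column is read off from \eqref{diff}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 & x & y & \d x\\ \hline
1 & b_{0j}=b_0v_j & a_{0j} & a_{0j}-uv_j\\
2 & c_{j0}=u_jc_0 & a_{j0} & a_{j0}-u_jv\\
3 & e_0 & b_{00} & b_{00}+uc_0\\
4 & d_{0i}=-b_0c_i & c_{0i} & -c_{0i}+uc_i+b_0\,\d c_i\\
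5 & d_{j0}=-b_jc_0 & b_{j0} & b_{j0}-b_jv-(\d b_j)c_0
\end{array}
\]
In each row the first term of $\d x$ is $\pm y$. The second term
involves no $y$ at all: since $(u,v)$ is a root of $\F_M$, we have
\[
uv_j,\ u_jv\in\A_M,\qquad uc_i\in\sum_{\ell\in M}\A_M\,c_{\ell i},
\qquad b_jv\in\sum_{\ell\in M}b_{j\ell}\,\A_M.
\]
The third term in row 4 lies in $\sum_{\ell\in N}b_{0\ell}\,\A_N$, so
it involves $y$'s only from rows 1, 2 and 3. The third term in row 5
lies in $\sum_{\ell\in N}\A_N\,c_{\ell0}$, so it involves $y$'s only
from rows 1, 2 and 4. Thus (a) holds when the pairs $(x,y)$ are listed
row by row.

For (b), extend $p$ to a ring homomorphism $\G_N\to\G_M$ that kills
$b_0,c_0,e_0$ and fixes $b_j,c_j,e_j$ for $j\in M$. It intertwines the
differentials \eqref{diff} of $f$ and $f'$. Indeed, on $b_j,c_j,e_j$
this is the definition of $f'$, while $p$ kills each of
$\d b_0=u_0-u$, $\d c_0=v_0-v$ and $\d e_0=b_0v_0+uc_0$. Now $p$ fixes
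the $s$'s, kills the $x$'s, and sends each $y$ to $0$ or to one of
$uv_j,u_jv,uc_j,b_jv\in\K_M$. So it restricts to the required DGA map
$\K(f)\to\K(f')$.
\end{proof}

%*********************************************************************
\section{Invariance proofs for braid and knot DGAs}
\label{sec:proofs}

Two conjugate braids can always be written as $\beta\gamma$ and
$\gamma\beta$, and we use this form in both proofs.

\subsection{Proof of Theorem~\ref{braidthm}}

Take a second copy of $\A_n$, and write $w'$ for the copy of
$w\in\A_n$. Let $\A$ be the DGA generated by $a_{ij},a_{ij}'$ in degree
$0$ and $b_{ij},b_{ij}'$ in degree $1$, for $i\ne j$, with
\[
\d b_{ij}=a_{ij}-\phi_\beta(a_{ij})',\qquad
\d b_{ij}'=a_{ij}'-\phi_\gamma(a_{ij}).
\]
The algebra map that fixes $a_{ij}$ and $b_{ij}$, kills $b_{ij}'$, and
sends $w'$ to $\phi_\gamma(w)$ is a DGA map from $\A$ to the braid DGA
of $\gamma\beta$. By Lemma~\ref{cancel}, applied to the pairs
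$(x,y)=(b_{ij}',a_{ij}')$, these two DGAs are stable tame isomorphic.
Exchanging the roles of the two copies shows that $\A$ is also stable
tame isomorphic to the braid DGA of $\beta\gamma$. \qed

\subsection{Proof of Theorem~\ref{knotthm}}
\label{ssec:knotproof}

Markov's theorem \cite{Bir} states that braids with isotopic oriented
closures are related by a finite sequence of conjugations and of moves
between $\beta\in B_n$ and $\beta\sigma_n^{\pm1}\in B_{n+1}$. By
Lemma~\ref{identify}, we must show that these moves preserve the class
of $\K(\psi_\beta)$. By Proposition~\ref{elim}, we are free to
eliminate variables.

\medskip\noindent
\textbf{Conjugation}\quad Let $N=\{1,\dots,n,1',\dots,n'\}$, and denote
by a prime the substitution $\F_n\to\F_N$ taking $\rho_i$ to
$\rho_{i'}$. For $\beta,\gamma\in B_n$, define a substitution $h$ of
$\F_N$ by
\[
h(\rho_i)=\psi_\beta(\rho_i)',\qquad h(\rho_{i'})=\psi_\gamma(\rho_i).
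\]
The roots $h(\rho_{i'})$ involve no primed variables, so we may
eliminate $\rho_{1'},\dots,\rho_{n'}$ one after another. What remains
is $\rho_i\mapsto\psi_\gamma(\psi_\beta(\rho_i))$. If we instead
eliminate $\rho_1,\dots,\rho_n$, what remains is
$\rho_{i'}\mapsto\psi_\beta(\psi_\gamma(\rho_i))'$. Hence
$\K(\psi_{\gamma\beta})\sim\K(h)\sim\K(\psi_{\beta\gamma})$.

\medskip\noindent
\textbf{Positive stabilization}\quad Let $\tau=\psi_\beta(\rho_n)$,
a root of $\F_n$. By \eqref{psi}, the substitution
$\psi_{\beta\sigma_n}=\psi_\beta\psi_{\sigma_n}$ agrees with
$\psi_\beta$ on $\rho_1,\dots,\rho_{n-1}$ and sends
\[
\rho_n\mapsto\rho_{n+1}*\tau,\qquad\rho_{n+1}\mapsto\tau.
\]
Eliminating $\rho_{n+1}$ gives $\rho_n\mapsto\tau*\tau=\tau$, and so
leaves exactly $\psi_\beta$.

\medskip\noindent
\textbf{Negative stabilization}\quad Conjugation by the half twist in
$B_m$ takes each $\sigma_k$ to $\sigma_{m-k}$ \cite{Bir}. Apply this to
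$\beta\in B_n$ and to $\beta\sigma_n^{-1}\in B_{n+1}$. Since
conjugation has been dealt with, we may assume that the new strand is
added on the other side. Label it $0$, so that the stabilized braid is
$\beta\sigma_0^{-1}$, and let $\tau=\psi_\beta(\rho_1)$. By
\eqref{psi}, the substitution $\psi_{\beta\sigma_0^{-1}}$ agrees with
$\psi_\beta$ on $\rho_2,\dots,\rho_n$ and sends
\[
\rho_0\mapsto\tau,\qquad\rho_1\mapsto\rho_0*\tau.
\]
Eliminating $\rho_0$ gives $\rho_1\mapsto\tau*\tau=\tau$, and again
leaves $\psi_\beta$. \qed

%*********************************************************************
\section{The alternate knot invariant}
\label{sec:alt}

In \cite[Section~9]{Ng1}, Ng considers a second choice of signs. The
action $\tilde\phi$ is given by \eqref{phi} with three changes:
\[
a_{ki}\mapsto-a_{k+1,i}+a_{k+1,k}a_{ki},\qquad
a_{k,k+1}\mapsto-a_{k+1,k},\qquad a_{k+1,k}\mapsto-a_{k,k+1}.
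\]
It determines matrices $\tilde\Phi^L_\beta,\tilde\Phi^R_\beta$ as
before. The \textit{alternate knot DGA} is defined by \eqref{knotdiff}
with $a_{ii}=0$, $L=-\tilde\Phi^L_\beta$ and $R=-\tilde\Phi^R_\beta$.
The next result is stated as \cite[Theorem~9.1]{Ng1}, where the proof
is omitted.

\begin{theorem}
Braids with isotopic oriented closures have stable tame isomorphic
alternate knot DGAs.
\end{theorem}

\begin{proof}
Replace $-2$ by $0$ in the relations of $\G_N$ and in
Definition~\ref{rootdef}. Sections~\ref{ssec:subst}
and~\ref{ssec:elim} do not use the value of this constant. Now
$r_\rho=1+vu$ has inverse $1-vu$, and $ur_\rho=u$, $r_\rho v=v$. For
$\tau=(u',v')$, put
\[
\tau*^{\pm}\rho=(-u'r_\rho^{\mp1},\,-r_\rho^{\pm1}v').
\]
Then $(\tau*^\pm\rho)*^\mp\rho=\tau$ and $(-\tau)*^\pm\tau=\tau$. The
operation $*^+$ satisfies the third identity of \eqref{quandle},
because $r_{\rho*^+\pi}=r_\pi r_\rho r_\pi^{-1}$. So \eqref{psi}, with
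$*^+$ in the first line and $*^-$ in the second, defines a braid action
$\tilde\psi$. Here $\tilde\psi_{\sigma_k}$ sends
$u_k\mapsto-u_{k+1}+a_{k+1,k}u_k$ and
$v_k\mapsto-v_{k+1}-v_ka_{k,k+1}$, so $\tilde\psi$ restricts to
$\tilde\phi$. As in Lemma~\ref{identify}, the alternate knot DGA is
$\K(\epsilon\tilde\psi_\beta)$, where $\epsilon(\rho_i)=-\rho_i$.

The substitution $\epsilon$ negates every root, and so commutes with
all substitutions. For conjugation, we may therefore repeat the
argument of Section~\ref{ssec:knotproof} with
$\epsilon\tilde\psi_\beta$ and $\tilde\psi_\gamma$ in place of
$\psi_\beta$ and $\psi_\gamma$. For a stabilization, let $\rho$ be the
new variable, let $\rho_i$ be its neighbor, and put
$\tau=\tilde\psi_\beta(\rho_i)$. The substitution for the stabilized
braid sends $\rho\mapsto-\tau$ and $\rho_i\mapsto-(\rho*^\pm\tau)$.
Eliminating $\rho$ gives $\rho_i\mapsto-\tau$, and so leaves
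$\epsilon\tilde\psi_\beta$.
\end{proof}

%*********************************************************************
\end{document}
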